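\documentclass[10pt,conference]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newenvironment{Proof}{\medskip\par\noindent{\bf Proof:\,}\,}{{\mbox{\,$\blacksquare$}\par\medskip}}
\newcommand{\E}{\mathbb{E}}
\allowdisplaybreaks

\title{Binary Energy Harvesting Channel: \\ Optimal Signaling and the Cost of a Finite Battery}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study a noiseless binary channel whose transmitter pays for each $1$ with a unit of harvested energy. Energy arrives with probability $q$ per channel use and is stored in a battery of size $B$. For $B=1$, the capacity has a single-letter expression and can be approximated by convex programs, but the optimal auxiliary random variable has been unknown. We show that, for every output distribution, the best auxiliary is a uniform dither applied to a lattice on an explicitly warped time axis. This reduces the capacity to a maximization over the output distribution alone, with a unique solution. For $q\geq 1/2$, no finite auxiliary is optimal. We then treat arbitrary $B$. As $q\to0$, we determine the capacity up to $o(q)$. The battery size enters through a $(B+1)$-fold iterated logarithm of $1/q$. As $B\to\infty$, we show that the gap to the infinite-battery capacity is $\Theta(B^{-2})$ for $q\leq1/2$ and $\Theta(B((1-q)/q)^B)$ for $q>1/2$.
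\end{abstract}

\section{Introduction}

We study the capacity $C_B$ of a noiseless binary channel whose transmitter runs on random energy arrivals and a battery of size $B$. The receiver does not see the battery. With unlimited storage, only the mean arrival rate $q$ matters \cite{ozel}. With finite storage, the transmitted sequence must follow the arrivals, and part of its entropy is spent on describing them instead of the message.

Tutuncuoglu, Ozel, Yener and Ulukus \cite{toyu13} introduced this model for $B=1$. They expressed $C_1$ as a maximum over an auxiliary random variable in a timing channel, proposed a modulo scheme with a finite auxiliary, and left the optimal auxiliary as an open problem. Reference \cite{toyu17} added a state leakage upper bound and showed that the modulo scheme is optimal to first order as $q\to0$. The strongest result we know is due to Shemuel, Sabag and Permuter \cite{ssp}. They bound $C_1$ by two convergent sequences of convex programs over policies, and evaluate it to within $10^{-6}$ bits at nine values of $q$. These programs find the policy numerically. For general $B$, there are multi-letter expressions and numerical bounds \cite{mao,sno}, and constant-gap approximations for the Gaussian channel \cite{dong,sno}. Laws of inverse-square type in the buffer size, some with logarithmic factors, are known in power control \cite{berry,sk}, where the receiver's ignorance of the buffer has no cost.

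We first solve the auxiliary selection problem of \cite{toyu13}. For each output distribution, a forward recursion produces the best auxiliary and the exact state leakage (Theorem~\ref{thm_unit}). It follows that finite auxiliaries are suboptimal for $q\geq1/2$, and that one scalar equation gives $C_1$ to all orders in $1-q$. We next drop the restriction to $B=1$. For every $B$, we find the three leading terms of $C_B$ as $q\to0$ (Theorem~\ref{thm_low}). The upper bound of \cite{toyu13} misses the third term even for $B=1$. Finally, for every $q$, we find the exact order at which $C_B$ approaches the infinite-battery capacity (Theorem~\ref{thm_large}).

\section{The Channel Model}

The arrivals $E_i$ are i.i.d. Bernoulli($q$), with $0<q<1$ and $r=1-q$. The battery level $S_i$ starts at $S_1=0$. The input $X_i\in\{0,1\}$ is a function of the message $W$ and of $E^{i-1}$, and satisfies $X_i\leq S_i$. The output is $Y_i=X_i$, and
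\begin{equation}
R_i=S_i-X_i,\qquad S_{i+1}=\min\{R_i+E_i,B\}.
\end{equation}
An \emph{overflow} occurs when $R_i=B$ and $E_i=1$. Capacity is defined with average error probability. By Fano's inequality, a converse only needs to bound $I(W;Y^n)/n$.

Information is measured in nats. We write $\eta(x)=-x\ln x$ and $h(x)=\eta(x)+\eta(1-x)$. The infinite-battery capacity is $C_\infty=h(\min\{q,1/2\})$ \cite{ozel,toyu13}.

For $B=1$, let $T$ be the time between consecutive $1$s and $Z$ the wait for energy, so that $\Pr[Z\geq t]=r^t$ for $t\geq0$. Lemma~1 and Theorem~1 of \cite{toyu13} state that
\begin{equation}\label{eqn_source}
C_1=\sup\frac{I(U;T)}{\E[T]},\qquad T=Z+v(U,Z).
\end{equation}
The supremum is over auxiliaries $U$ independent of $Z$ and maps $v$ into $\{1,2,\ldots\}$, with $\E[T]<\infty$. The alphabet of $U$ is unrestricted. Since $T>Z$, the probability mass function (pmf) of $T$ lies in
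\begin{equation*}
\mathcal P=\Big\{p:\ \sum_{s>t}p(s)\geq r^t\ \text{for all } t\geq 0,\ \ \bar p<\infty\Big\},
\end{equation*}
where $\bar p=\sum_t t\,p(t)$.

\section{Equivalent Flow Problem}
\label{sect_flow}

In Sections~\ref{sect_flow}--\ref{sect_cons} we take $B=1$. An \emph{attempt set} is an infinite set $A\subseteq\{1,2,\ldots\}$. It represents the strategy
\[
T=\min\{t\in A:t>Z\}.
\]
We call $(a,b)$ an \emph{arc} of $A$ if $a<b$ are consecutive in $A\cup\{0\}$. The output pmf $P_A$ has support $A$, and $P_A(b)=r^a-r^b$ for each arc $(a,b)$. Strategies of this kind also underlie the programs of \cite{ssp}. We include the reduction to them in the form that we need.

\begin{lemma}\label{lem_attempt}
For any $(U,v)$, there is a random attempt set $A$, with $(U,A)$ independent of $Z$, that induces the same joint law of $(U,T)$. It satisfies $H(T|A)\leq H(T|U)$, with equality only if $A$ is a function of $U$.
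\end{lemma}

\begin{Proof}
Given $U=u$, put each $t$ into $A$ independently with probability
\[
\alpha_t=\frac{\Pr[T=t|u]}{\Pr[T\geq t|u]-r^t},
\]
where $0/0=0$. We have $\alpha_t\leq1$ because $\Pr[T>t|u]\geq r^t$. The new output $T'$ equals $t$ exactly when $t\in A$ and $Z<t\leq T'$. Hence
\[
\Pr[T'=t|u]=\alpha_t(\Pr[T'\geq t|u]-r^t).
\]
By induction, $T'$ and $T$ have the same law given $u$. In particular $T'$ is finite, so $A$ is almost surely infinite. Finally, $H(T'|A)=H(T'|A,U)\leq H(T'|U)$. Equality forces $P_A$, and thus its support $A$, to be determined by $U$.
\end{Proof}

The \emph{flow} of a random attempt set is $f(a,b)=\Pr[(a,b)\text{ is an arc of }A]$. It satisfies
\begin{gather}
\sum_b f(0,b)=1,\quad \sum_a f(a,t)=\sum_b f(t,b)\ \ (t\geq1),\label{eqn_cons}\\
p(t)=\sum_{a<t}f(a,t)(r^a-r^t),\label{eqn_out}\\
H(T|A)=\sum_{a<b}f(a,b)\,\eta(r^a-r^b).\label{eqn_cost}
\end{gather}
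Conversely, every nonnegative solution of (\ref{eqn_cons}) is a flow. To see this, take for $A$ the positive states visited by the Markov chain that starts at $0$ and has transition probabilities proportional to $f(a,\cdot)$.

We will also use compactness. The laws of random subsets of $\{1,2,\ldots\}$ form a weakly compact set. Each $P_A(t)$ depends only on $A\cap[1,t]$. Hence $p(t)$ is continuous in the law of $A$, and $H(T|A)=\E\sum_t\eta(P_A(t))$ is lower semicontinuous. If $\sum_tp(t)=1$ for a limit law, then $A$ is almost surely infinite under that law.

\section{The Capacity with a Unit Battery}

We associate with each $p\in\mathcal P$ a nondecreasing sequence $F$, its \emph{clock}, with inverse
\[
G(y)=\min\{s\geq0:F(s)\geq y\}.
\]
Set $F(0)=0$. For $t\geq1$, let $F(t)\in[F(t-1),F(t-1)+1]$ solve
\begin{equation}\label{eqn_clock}
\int_{F(t-1)}^{F(t)}\big(r^{G(y-1)}-r^t\big)\,dy=p(t).
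\end{equation}
The integrand is a positive step function determined by $F(0),\ldots,F(t-1)$, so there is at most one solution. Existence follows by induction, together with the identity
\begin{equation}\label{eqn_tail}
\int_{F(t)-1}^{F(t)}r^{G(y)}\,dy=\sum_{s>t}p(s).
\end{equation}
Indeed, (\ref{eqn_tail}) holds at $t=0$. If it holds at $t-1$, the largest allowed $F(t)$ makes the left side of (\ref{eqn_clock}) equal to $\sum_{s\geq t}p(s)-r^t\geq p(t)$. So a solution exists, and subtracting (\ref{eqn_clock}) gives (\ref{eqn_tail}) at $t$. Since the right side of (\ref{eqn_tail}) tends to zero, $F(t)\to\infty$.

Now let $U$ be uniform on $(0,1]$, and send
\begin{equation}\label{eqn_scheme}
T=G\big(F(Z)+((U-F(Z))\bmod 1)\big),
\end{equation}
with the residue taken in $(0,1]$. This is the attempt set $\{G(U),G(U+1),\ldots\}$, whose arcs are $(G(y-1),G(y))$ for $y=U,U+1,\ldots$. By (\ref{eqn_clock}) its output pmf is $p$, and its leakage $H(T|U)$ is
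\begin{equation}
\Lambda(p)=\int_0^\infty\eta\big(r^{G(y-1)}-r^{G(y)}\big)\,dy.
\end{equation}
The modulo scheme of \cite{toyu13} is the periodic case $F(t+N)=F(t)+1$. The form of (\ref{eqn_scheme}) is familiar from dithered quantization with a compander \cite{akyol} and from systematic sampling \cite{madow}. We show that here it is exactly optimal. The main step is the following lemma.

\begin{lemma}\label{lem_nest}
Let $f$ minimize (\ref{eqn_cost}) among flows with a given output pmf $p\in\mathcal P$. Then there are no $a<a'<b'<b$ with $f(a,b)>0$ and $f(a',b')>0$.
\end{lemma}

\begin{Proof}
Suppose that there are. Write $x_t=r^t$ and $\mathcal N=\{0\}\cup\{t:p(t)>0\}$. Arcs of positive flow have both ends in $\mathcal N$, and such an arc leaves every point of $\mathcal N$. Choose $N\geq b$ so that each $t\in\mathcal N$ with $t<b$ has such an arc ending at or before $N$.

Freeze the flow on arcs that end after $N$. The flow on the pairs $s<t$ in $\mathcal N\cap[0,N]$ then solves a finite linear program, with equality constraints (\ref{eqn_cons}) and (\ref{eqn_out}). By duality, there are multipliers $w_t$ and $g_t$ such that the convex functions
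\[
\psi_t(x)=w_t+g_t(x-x_t)-\eta(x-x_t),\qquad x\geq x_t,
\]
satisfy
\begin{equation}\label{eqn_dual}
\psi_t(x_s)\leq w_s\quad\text{for }s\leq t,
\end{equation}
with equality if $f(s,t)>0$ or $s=t$.

We claim that the points $(x_t,w_t)$, $t\in\mathcal N\cap[0,b]$, lie on the graph of a convex function. Take $0<t<b$ in $\mathcal N$, and $e\leq N$ with $f(t,e)>0$. By (\ref{eqn_dual}), $\psi_e$ passes through $(x_t,w_t)$ and lies weakly below the two neighboring points. Hence $(x_t,w_t)$ is on or below their chord, which proves the claim.

Since $x_b<x_{b'}<x_{a'}$, the claim and (\ref{eqn_dual}) give
\begin{align*}
g_b+\ln(x_{a'}-x_b)&\leq\frac{w_{a'}-w_b}{x_{a'}-x_b}\leq\frac{w_{a'}-w_{b'}}{x_{a'}-x_{b'}}\\
&=g_{b'}+\ln(x_{a'}-x_{b'}).
\end{align*}
Therefore the derivative
\[
(\psi_b-\psi_{b'})'(x)=g_b-g_{b'}+\ln\frac{x-x_b}{x-x_{b'}}
\]
is nonpositive at $x_{a'}$. It is strictly decreasing in $x$, so $\psi_b-\psi_{b'}$ is strictly smaller at $x_a$ than at $x_{a'}$. But by (\ref{eqn_dual}), this difference is nonnegative at $x_a$ and nonpositive at $x_{a'}$. This is a contradiction.
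\end{Proof}

\begin{theorem}\label{thm_unit}
For every $p\in\mathcal P$, the scheme (\ref{eqn_scheme}) maximizes $I(U;T)$ over all $(U,v)$ with output pmf $p$. Consequently,
\begin{equation}\label{eqn_cap}
C_1=\max_{p\in\mathcal P}\ \frac{H(p)-\Lambda(p)}{\bar p}.
\end{equation}
The numerator is strictly concave, and the maximum is attained at a unique $p^*$.
\end{theorem}

\begin{Proof}
Fix $p$. By Lemma~\ref{lem_attempt}, it suffices to minimize $H(T|A)$ over random attempt sets with output pmf $p$. A minimizer exists by compactness. By Lemma~\ref{lem_nest}, its arcs of positive flow can be listed so that both endpoints are nondecreasing. In this order, assign them consecutive subintervals of $(0,\infty)$ with lengths $f(a,b)$.

Let $\tilde F(t)=\sum_{s=1}^t\Pr[s\in A]$, with inverse $\tilde G$. The arcs entering $t$ cover $(\tilde F(t-1),\tilde F(t)]$. By (\ref{eqn_cons}), the arcs leaving $0$ cover $(0,1]$, and those leaving $t\geq1$ cover $(\tilde F(t-1)+1,\tilde F(t)+1]$. So the point $y$ belongs to the arc $(\tilde G(y-1),\tilde G(y))$, and (\ref{eqn_out}) becomes (\ref{eqn_clock}). The increments of $\tilde F$ are at most $1$, so $\tilde F=F$. Thus every minimizer satisfies
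\begin{equation}\label{eqn_incl}
\Pr[t\in A]=F(t)-F(t-1),\qquad H(T|A)=\Lambda(p).
\end{equation}
This proves the first claim and, by (\ref{eqn_source}), proves (\ref{eqn_cap}) with a supremum. Time sharing shows that the minimum $\Lambda$ is convex, so $H-\Lambda$ is strictly concave.

To see that the supremum is attained, take random attempt sets whose rates tend to $C_1>0$. Their means are bounded, because $H(p)\leq1+\ln\bar p$. Hence a subsequence converges to a random attempt set with output pmf in $\mathcal P$. With $Q(t)=(e^{C_1}-1)e^{-C_1t}$, we have
\[
I(A;T)-C_1\bar p=-D(p\|Q)-H(T|A)-\ln(e^{C_1}-1).
\]
The right side is upper semicontinuous and tends to zero along the sequence. So the limit achieves $C_1$. Every maximizer of (\ref{eqn_cap}) maximizes the strictly concave function $H(p)-\Lambda(p)-C_1\bar p$, which gives uniqueness.
\end{Proof}

\section{Two Consequences}
\label{sect_cons}

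\subsection{Finite Cardinality Auxiliary Variables}

We first ask whether a finite auxiliary, such as the one in \cite{toyu13}, can be optimal.

\begin{corollary}
If $C_1<\ln(1/r)$, and in particular if $q\geq1/2$, no auxiliary with a finite alphabet attains (\ref{eqn_source}).
\end{corollary}

\begin{Proof}
We begin with a lower bound on $p^*$. Let $P_t$ be the pmf of $\max\{t,Z+1\}$. It has mass $1-r^t$ at $t$, entropy at most $H(Z)$, and mean $\bar P_t\leq t+1/q$. Use this strategy with probability $\epsilon$, and an optimal auxiliary otherwise. If $p_\epsilon$ is the resulting output pmf, the mutual information is at least
\[
(1-\epsilon)C_1\bar p^*+\epsilon D(P_t\|p_\epsilon).
\]
By (\ref{eqn_source}), $D(P_t\|p_\epsilon)\leq C_1\bar P_t$. Letting $\epsilon\to0$ gives
\begin{equation}\label{eqn_plow}
(1-r^t)\ln\frac1{p^*(t)}\leq C_1(t+1/q)+H(Z).
\end{equation}
In particular, $p^*(t)>0$ for every $t$.

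Suppose a finite $U$ is optimal. Then equality holds in Lemma~\ref{lem_attempt}, so $A$ takes finitely many values. Since $p^*$ is positive, there is an integer $K$ with $\Pr[t\in A]\geq1/K$ for all $t$. By (\ref{eqn_incl}), $F$ grows by at least $1$ in any $K$ steps. Hence $G(y-1)\geq t-K$ in (\ref{eqn_clock}), and $p^*(t)\leq r^{t-K}$. Comparing with (\ref{eqn_plow}) as $t\to\infty$ gives $C_1\geq\ln(1/r)$.

Finally, $H(p^*)\leq\bar p^*\ln2$ and $\Lambda(p^*)>0$. So $C_1<\ln2$, which is at most $\ln(1/r)$ when $q\geq1/2$.
\end{Proof}

By the values computed in \cite{ssp}, the hypothesis also holds at $q=0.3$ and $q=0.4$.

\subsection{Capacity with Frequent Energy Arrivals}

Let $\chi(t)=h(r^t)/(1-r^t)$, which decreases to zero. Let $\lambda\in(0,\ln2)$ be the root of
\begin{equation}
\sum_{t\geq1}e^{-\lambda t-\chi(t)}=1.
\end{equation}
The leakage bound of \cite{toyu17} implies $C_1\leq\lambda$. The clock shows that this bound is exact to all orders in $r$.

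\begin{corollary}
For $r\leq1/16$ and $k=\lfloor\log_2(1/r)\rfloor-3$,
\[
\lambda-\chi(k)\leq C_1\leq\lambda .
\]
Hence $C_1=\lambda-O(r^j)$ as $r\to0$, for every $j$.
\end{corollary}

\begin{Proof}
By the chain rule over successive attempts, $H(P_A)$ is the sum of $r^ah(r^{b-a})=P_A(b)\chi(b-a)$ over the arcs of $A$. So $\Lambda(p)\geq\sum_tp(t)\chi(t)$. With $p_0(t)=e^{-\lambda t-\chi(t)}$,
\[
H(p)-\sum_tp(t)\chi(t)-\lambda\bar p=-D(p\|p_0),
\]
which gives the upper bound.

For the lower bound, note that $\chi(t)\leq\ln2$ for our range of $r$. Thus $\sum_{s>t}p_0(s)\geq2^{-t-2}\geq r^t$ for $t\geq1$, and $p_0\in\mathcal P$. If the clock of $p_0$ uses an arc $(a,b)$, then (\ref{eqn_tail}) at $b$ gives $2^{-b-2}\leq r^a$. For $a\geq1$, this forces $b-a\geq k$. Therefore $\Lambda(p_0)\leq\sum_tp_0(t)\chi(t)+\chi(k)$. Now substitute $p_0$ in (\ref{eqn_cap}) and use $\bar p_0\geq1$.
\end{Proof}

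\section{Extension to Arbitrary Battery Sizes}

For $B\geq2$, a transmitted $1$ no longer reveals the battery level, and (\ref{eqn_source}) does not apply. We work in the original channel, starting with rare energy arrivals. Let $\ell_0=\ln(1/q)$ and $\ell_k=\ln\ell_{k-1}$.

\begin{theorem}\label{thm_low}
For every fixed $B\geq1$, as $q\to0$,
\begin{equation}
C_B=q\Big(\ell_0-\ell_B-\ln\frac e2+o(1)\Big).
\end{equation}
\end{theorem}

Since $C_\infty=q(\ell_0+1+o(1))$, each additional unit of storage replaces the leading term of the loss per energy unit by its logarithm. The constant $\ln(e/2)$ is a one-sided analogue of the scalar quantization loss in \cite{gish}. The proof occupies the next two subsections.

\subsection{Achievability}

We run one modulo scheme of \cite{toyu13} for each battery level, and use residue classes to tell the receiver which one is active. Fix an integer $M>B$. For $1\leq k\leq B$, let $N_k$ be the multiple of $M$ nearest to $2/(q\ell_{B-k})$. Define
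\begin{align*}
\mathcal U_k&=\{0\leq u<N_k: u\bmod M=k\},\quad k\geq2,\\
\mathcal U_1&=\{0\leq u<N_1: u\bmod M\notin\{2,\ldots,B\}\}.
\end{align*}
Level $k$ has its own stream of i.i.d. uniform symbols from $\mathcal U_k$. When $S_i=k$ and $i\bmod N_k$ equals the current symbol of stream $k$, the transmitter sends a $1$ and advances that stream. Otherwise it sends a $0$. For each received $1$, the residue $i\bmod M$ identifies $k$, and then $i\bmod N_k$ identifies the symbol.

The battery level, the current symbols and $i\bmod N_1\cdots N_B$ form a finite Markov chain. From any state, the battery can fill, then drain while all symbols are redrawn to prescribed values, and then stay empty until a prescribed phase. So there is one recurrent class, and long-run frequencies are almost surely constant.

Let $\pi_k$ be the frequency of $R_i=k$. In the sequence $S_1,R_1,S_2,R_2,\ldots$, up- and down-crossings between $k-1$ and $k$ alternate. Hence stream $k$ advances with frequency $q\pi_{k-1}$. Take the message to be the first $\lfloor(1-\epsilon)nq\pi_{k-1}\rfloor$ symbols of each stream. The error probability tends to zero when averaged over the remaining symbols, and therefore also for some fixed choice of them. With $a_k=\ln|\mathcal U_k|$ and $a_{B+1}=0$, we obtain
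\begin{equation}\label{eqn_rate}
\frac{C_B}q\geq\sum_{k=0}^B\pi_ka_{k+1}=a_1-\sum_{k=1}^B\pi_k(a_1-a_{k+1}).
\end{equation}

A stay of this sequence at level $k\geq1$ contains at most $N_k$ terms $R_i$. Stays begin from below with frequency $q\pi_{k-1}$, and from above with frequency at most $q\pi_k$. When level $1$ is entered from below, its current symbol has not yet influenced the output, so it is uniform on $\mathcal U_1$. Such a stay contains at most $(N_1+M)/2$ terms $R_i$ on average. Hence
\begin{align*}
\pi_1&\leq q(N_1+M)/2+qN_1\pi_1,\\
\pi_k&\leq qN_k(\pi_{k-1}+\pi_k),\qquad k\geq2.
\end{align*}
Since $qN_k\sim2/\ell_{B-k}\to0$, we get $\pi_1\ell_{B-1}\leq1+o(1)$, and $\pi_k\ell_{B-k}=O(\pi_{k-1})=o(1)$ for $k\geq2$. Also, $a_1-a_{k+1}\leq(1+o(1))\ell_{B-k}$ for $1\leq k\leq B$. So the last sum in (\ref{eqn_rate}) is at most $1+o(1)$. Finally,
\[
a_1=\ell_0-\ell_B+\ln2+\ln\Big(1-\frac{B-1}M\Big)+o(1).
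\]
Letting $M\to\infty$ after $q\to0$ proves the lower bound.

\subsection{The Converse}

We show that every encoder must either waste energy or leak information about the arrivals. The tool is a potential function of the posterior of the battery level. Fix $0<\delta<1$, and set
\begin{align*}
\gamma_k&=(1-\delta)\ell_{B+1-k},\qquad 2\leq k\leq B+1,\\
\gamma_1&=2+\ln(\gamma_2/2).
\end{align*}
For $1\leq k\leq B$, let $K_k=\gamma_{k+1}-\gamma_k$ and
\[
\phi_k(u)=\int_0^u(\gamma_k-K_ks)^+\,ds .
\]
As $q\to0$, we have $\gamma_k\to\infty$, $\gamma_k=O(\ln\gamma_{k+1})$ and $K_k\sim\gamma_{k+1}$. Each $\phi_k$ is concave and nondecreasing, with maximum $m_k=\gamma_k^2/(2K_k)=o(1)$.

\begin{lemma}\label{lem_pot}
There is $\epsilon=\epsilon(q)\to0$ such that, for all $\rho\in[0,1]$,
\[
\sum_{k=1}^B\big(\phi_k(\rho)+\rho m_k\big)\leq h(\rho)+\epsilon\rho .
\]
\end{lemma}

\begin{Proof}
The terms $\rho m_k$ are $o(1)\rho$. Let $\theta_k=\gamma_k^3/K_k=o(1)$. If $\rho\geq\theta_k$, then $\phi_k(\rho)\leq m_k\leq\rho/(2\gamma_k)=o(1)\rho$. It remains to bound $\sum_{k\leq j}\phi_k(\rho)$, where $j$ is the largest index with $\rho<\theta_j$, if one exists.

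If $j\geq2$, this sum is at most
\[
(\gamma_1+\cdots+\gamma_j)\rho=(1-\delta+o(1))\ell_{B+1-j}\,\rho .
\]
This suffices, since $h(\rho)\geq\rho\ln(1/\theta_j)=(1-o(1))\ell_{B+1-j}\,\rho$.

If $j=1$, let $s=\min\{\rho,\gamma_1/K_1\}$. Using $K_1s/2\geq1+\ln(K_1s/2)$, we get
\begin{align*}
\phi_1(\rho)&=s(\gamma_1-K_1s/2)\leq s\ln(e/s)+s\ln(\gamma_2/K_1)\\
&\leq\rho\ln(e/\rho)+o(1)\rho\leq h(\rho)+\rho^2+o(1)\rho .
\end{align*}
Here $\rho^2\leq\theta_1\rho=o(1)\rho$.
\end{Proof}

Take any code. At time $i$, define
\begin{gather*}
\rho=\Pr[Y_i=1|W,Y^{i-1}],\quad u_k=\Pr[S_i\geq k|W,Y^{i-1}],\\
\tilde u_k=\Pr[R_i\geq k|W,Y^i].
\end{gather*}
Let $\Phi_i=\sum_{k=1}^B\phi_k(u_k)$ and $\tilde\Phi_i=\sum_{k=1}^B\phi_k(\tilde u_k)$.

Consider first the transmission. If $Y_i=0$, then $\tilde u_k\geq(u_k-\rho)^+$. Since $\phi_k$ is nonnegative and subadditive,
\begin{align*}
\E[\phi_k(\tilde u_k)|W,Y^{i-1}]&\geq(1-\rho)\phi_k((u_k-\rho)^+)\\
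&\geq\phi_k(u_k)-\phi_k(\rho)-\rho m_k .
\end{align*}
Lemma~\ref{lem_pot} now gives
\begin{equation}\label{eqn_tx}
\E[\tilde\Phi_i-\Phi_i]\geq-H(Y_i|W,Y^{i-1})-\epsilon\,\E[Y_i].
\end{equation}

Consider next the arrival. It raises $\tilde u_k$ by $q(\tilde u_{k-1}-\tilde u_k)\in[0,q]$, where $\tilde u_0=1$. The derivative of $\phi_k$ is $K_k$-Lipschitz, so $\phi_k$ rises by at least
\begin{multline*}
q(\gamma_k-K_k\tilde u_k)(\tilde u_{k-1}-\tilde u_k)-K_kq^2\\
\geq q(\gamma_k\tilde u_{k-1}-\gamma_{k+1}\tilde u_k)-K_kq^2 .
\end{multline*}
The sum over $k$ telescopes, and $\gamma_{B+1}\leq\ell_0$. Thus
\begin{equation}\label{eqn_harv}
\Phi_{i+1}-\tilde\Phi_i\geq q\gamma_1-\ell_0\,q\tilde u_B-\ell_0q^2 .
\end{equation}
Note that $\E[q\tilde u_B]$ is the probability of an overflow at time $i$.

Let $n_1$ and $n_o$ be the expected numbers of $1$s and of overflows in $n$ channel uses. Then $n_1+n_o\leq nq$. Summing (\ref{eqn_tx}) and (\ref{eqn_harv}) over $i$ yields
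\[
H(Y^n|W)\geq nq(\gamma_1-\epsilon-\ell_0q)-\ell_0n_o-\sum_km_k .
\]
Comparison with the i.i.d. Bernoulli($q$) law gives $H(Y^n)\leq\ell_0n_1+n\ln(1/r)$. Subtracting and letting $n\to\infty$,
\begin{align*}
C_B/q&\leq\ell_0+1-\gamma_1+o(1)\\
&=\ell_0-\ell_B-\ln(e/2)-\ln(1-\delta)+o(1).
\end{align*}
Letting $\delta\to0$ completes the proof of Theorem~\ref{thm_low}.

\section{The Gap to Infinite Energy Storage}

We now fix $q$ and let $B$ grow. Throughout this section, $c$, $c'$ and the implied constants are positive and depend only on $q$.

\begin{theorem}\label{thm_large}
Let $\beta=r/q$. As $B\to\infty$,
\begin{equation}
C_\infty-C_B=\begin{cases}\Theta(B^{-2}),&q\leq1/2,\\ \Theta(B\beta^B),&q>1/2.\end{cases}
\end{equation}
\end{theorem}

The achievability proofs charge a power control policy for its entropy, an idea from \cite{dong,sno}.

\begin{lemma}\label{lem_control}
Let $\xi_i$ be i.i.d. uniform on $(0,1)$, and let $X_i=\mathbf 1\{\xi_i\leq p_i\}$. Here $p_i$ is a function of $S^i$ that vanishes when $S_i=0$. Then, for every $n$,
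\[
nC_B\geq\sum_{i=1}^n\E[h(p_i)]-H(p^n).
\]
\end{lemma}

\begin{Proof}
Apply the rule in successive blocks of length $n$, using a virtual battery that is reset to zero in each block. The real level is never below the virtual one. This creates a memoryless channel from $\xi^n$ to $Y^n$, so $nC_B\geq I(\xi^n;Y^n)$. We have $H(Y^n)\geq\sum_iH(Y_i|Y^{i-1},S^i)=\sum_i\E[h(p_i)]$. Also $H(Y^n|\xi^n)\leq H(p^n)$, since $(\xi^n,p^n)$ determines $Y^n$.
\end{Proof}

The next four subsections prove Theorem~\ref{thm_large}.

\subsection{Achievability for $q\leq1/2$}

We steer the battery toward its middle, with no overflows and with a policy of entropy rate $O(B^{-2})$. Let $d(s)=1+\min\{s,B-s\}$. The \emph{type} of level $s$ is $(\sigma,L)$, where $L$ is the largest power of two not exceeding $d(s)$, and $\sigma=1$ if $s\leq B/2$ and $\sigma=-1$ otherwise. Fix a power of two $L_0\geq40/q$, and let $B>8L_0$. Time is divided into rounds. The rule in a round depends on the type of its initial level $s$.

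If $L<L_0$, the round lasts one channel use. It uses $p_i=0$ if $\sigma=1$, and $p_i=1$ otherwise.

If $L\geq L_0$, the round uses $p_i=q-20\sigma/L$. Let $M_t$ be the sum of the first $t$ increments $E_i-X_i$ of the round, viewed as a random walk with drift $20\sigma/L$. For $1\leq t\leq L^2$, let $j(t)$ be the least $j\geq0$ for which $2^jt/L^2$ is an integer. The length $\tau$ of the round is the first $t$ with
\begin{equation}\label{eqn_stop}
|M_t|\geq\frac L2\cdot\frac{j(t)+1}{j(t)+2},
\end{equation}
or $L^2$ if there is no such $t$. Then $|M_t|\leq L/2$ for $t\leq\tau$, so the battery stays strictly between $0$ and $B$ in such a round. Hence the policy is feasible and never overflows.

\emph{Entropy of a round.} The thresholds in (\ref{eqn_stop}) are chosen for a dyadic chaining argument. Suppose $\tau=t$ and $j(t)=j\geq1$. The time $t'=t-2^{-j}L^2$ is zero or has $j(t')<j$. So
\[
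|M_t-M_{t'}|\geq\frac{L}{2(j+1)(j+2)}.
\]
This increment has fourth moment $O(4^{-j}L^4)$, and fewer than $2^j$ times have $j(t)=j$. By Markov's inequality, $\Pr[j(\tau)=j]=O(j^82^{-j})$. Therefore
\[
H(\tau)\leq H(j(\tau))+\E[j(\tau)]\ln2=O(1),
\]
uniformly in the type.

\emph{Length of a round.} Before $\tau$, the expected increment of $M_t^2$ is at most $1+L\cdot20/L=21$. Either $\tau=L^2$ or $M_\tau^2\geq L^2/16$. Hence
\begin{equation}\label{eqn_len}
L^2\leq\E[\tau+16M_\tau^2]\leq337\,\E[\tau].
\end{equation}

\emph{Number of rounds.} Let $\Psi=\ln d(S_i)$. There are three cases.
\begin{itemize}
\item If $L<L_0$, then $d$ increases with probability at least $q$ and never decreases. So $\Psi$ gains at least $q\ln(1+1/L_0)$ on average.
\item If $L\geq L_0$ and $d(s)\leq B/4$, then $d=d(s)+\sigma M_t\in[L/2,5L/2]$ during the round. We use $\ln(1+x)\geq x-x^2$ for $|x|\leq1/2$. Each step raises $\Psi$ on average by at least $8/L^2-4/L^2$. By (\ref{eqn_len}), the round gains at least $4/337$.
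\item If $d(s)>B/4$, then $\Psi$ loses at most $\ln2$. Here $L>B/8$, so $\E[\tau]\geq cB^2$.
\end{itemize}
Thus every round satisfies $\E[\Delta\Psi+c'\tau/B^2\,|\,\text{past}]\geq c$. Let $J$ be the number of rounds begun in the first $n$ channel uses. Their total length is at most $n+B^2$, so summing gives $\E[J]=O(n/B^2+\ln B)$.

The types and lengths of these rounds determine $p^n$. Given the earlier types and lengths, the next type has at most six possible values, and the law of a length depends only on the type of its round. By the chain rule, $H(p^n)=O(\E[J])$. Each round contributes at most $400$ to $\sum_i(p_i-q)^2$. Since there are no overflows, $\sum_i\E[p_i]\geq nq-B$. Finally,
\begin{equation}\label{eqn_hid}
h(p)=h(q)+(p-q)\ln(r/q)-D(p\|q),
\end{equation}
where the binary divergence is at most $(p-q)^2/(qr)$. Lemma~\ref{lem_control} with $n\to\infty$ gives $C_B\geq h(q)-O(B^{-2})$.

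\subsection{The Converse for $q\leq1/2$}

Here it suffices to reveal the arrivals to the receiver, which leads to a bound of the kind found in \cite{berry}. We have
\[
I(W;Y^n)\leq H(Y^n|E^n)\leq\sum_iH(X_i|S_i).
\]
By concavity, $C_B\leq H(X|S)$ for some limit of the time-averaged laws of $(S_i,X_i)$. This limit has $\Pr[X=1]\leq q$. Put
\[
a_s=r\Pr[S=s,X=1],\quad b_s=q\Pr[S=s,X=0].
\]
Then $a_0=0$, and the balance of level crossings gives $a_{s+1}=b_s$ for $s<B$. The Bhattacharyya bound gives
\begin{align*}
D(p\|q)&\geq1-\big(\sqrt{pq}+\sqrt{(1-p)r}\big)^2\\
&=\big(\sqrt{pr}-\sqrt{(1-p)q}\big)^2 .
\end{align*}
By (\ref{eqn_hid}), the gap $\Delta=h(q)-C_B$ is therefore at least $\sum_s(\sqrt{b_s}-\sqrt{a_s})^2$. Since $\sqrt{b_s}=\sum_{j\leq s}(\sqrt{b_j}-\sqrt{a_j})$, the Cauchy--Schwarz inequality gives $b_s\leq(s+1)\Delta$. As $\sum_sb_s\geq qr$,
\begin{equation}
C_\infty-C_B\geq\frac{2qr}{(B+1)(B+2)}.
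\end{equation}

\subsection{Achievability for $q>1/2$}

Take $p_i=1/2$ whenever $S_i>0$. By detailed balance, the stationary probability of an empty battery is $\pi_0\leq\beta^B/2$. Lemma~\ref{lem_control} and $H(p^n)\leq\sum_iH(p_i)$ give
\[
\ln2-C_B\leq\pi_0\ln2+h(\pi_0)=O(B\beta^B).
\]

\subsection{The Converse for $q>1/2$}

The factor $B$ comes from the entropy of rare energy shortages, so we must now keep the arrivals hidden. Let $m=B^2$. For $x\in\{0,1\}^m$, let $\varepsilon(x)$ be the probability, over the arrivals, that $x$ cannot be sent starting from a full battery. Let $g(x)=h(\min\{\varepsilon(x),1/2\})$, and let $Q$ be uniform on $\{0,1\}^m$.

Cut $Y^n$ into windows $Y_{(j)}$ of length $m$. Let $P$ be the law of one window given $W$ and the earlier windows. A word that can be sent from some battery level can be sent from a full battery, so $P(x)\leq1-\varepsilon(x)$. If $P(x)\leq1/2$, then $g(x)\leq\ln(1/P(x))$. At most one word has $P(x)>1/2$, and for that word $g(x)\leq h(P(x))\leq H(P)$. Hence $\E_P[g]\leq2H(P)$.

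Let $D_j=m\ln2-H(Y_{(j)})$ be the divergence of the law of $Y_{(j)}$ from $Q$. The Gibbs variational inequality and $0\leq g\leq1$ give
\[
D_j+\E[g(Y_{(j)})]\geq-\ln\E_Q[e^{-g}]\geq\tfrac12\E_Q[g].
\]
Moreover, $n\ln2-I(W;Y^n)$ is at least
\[
\sum_j\big(D_j+H(Y_{(j)}|W,Y_{(1)},\ldots,Y_{(j-1)})\big).
\]
Combining these bounds,
\begin{equation}\label{eqn_window}
\ln2-C_B\geq\E_Q[g]/(4m).
\end{equation}

We show below that, for some $\alpha>0$ and all large $B$,
\begin{equation}\label{eqn_mom}
\E_Q[\varepsilon]\geq cm\beta^B,\qquad\E_Q[\varepsilon^2]\leq m^4\beta^Be^{-2\alpha B}.
\end{equation}
For large $B$ we have $g\geq\alpha B(\varepsilon-e^{\alpha B}\varepsilon^2)$. Indeed, $g\geq\varepsilon\ln(1/\varepsilon)\geq\alpha B\varepsilon$ when $\varepsilon\leq e^{-\alpha B}$, and the right side is negative otherwise. Thus (\ref{eqn_window}) and (\ref{eqn_mom}) give $\ln2-C_B\geq c'B\beta^B$, as required.

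\emph{First moment.} Under $Q$, the battery is a walk started at $B$. It steps down with probability $r/2$ and, except at $B$, steps up with probability $q/2$. Absorb it at $0$ and run it for $m-1$ steps. Let $\omega$ be the probability of absorption, so that $\E_Q[\varepsilon]\geq\omega/2$. Let $K$ be the expected number of steps taken from level $B$.

The drift of the level is $(q-r)/2$ in the interior, and is smaller by $q/2$ at $B$. The level cannot exceed its initial value, so
\[
qK\geq(q-r)(m-1)(1-\omega).
\]
The function $\beta^s$ has zero drift in the interior and drift $\beta^B(q-r)/2$ at $B$. By detailed balance and induction on time, the probability of being at $s\geq1$ never exceeds $\beta^{B-s}$. Evaluating the final mean of $\beta^s$ therefore gives
\[
K\beta^B(q-r)/2\leq\omega+B\beta^B .
\]
Since $m=B^2$, the last two displays imply $\omega\geq cm\beta^B$ for large $B$.

\emph{Second moment.} If $x$ cannot be sent, then $\sum_{i\in I}(x_i-E_i)\geq B$ on one of at most $m^2$ intervals $I$. Let $E'$ be an independent copy of $E$. By the Cauchy--Schwarz inequality,
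\[
\E_Q[\varepsilon^2]\leq m^2\sum_I\Pr\Big[\sum_{i\in I}\Big(x_i-\frac{E_i+E_i'}2\Big)\geq B\Big].
\]
At $\theta=\ln(1/\beta)$, we have $\E[e^{\theta(x_i-E_i)}]=1$. By strict convexity, the moment generating function of $x_i-(E_i+E_i')/2$ is less than $1$ at $\theta$. It is thus at most $1$ at $\theta+2\alpha$ for some $\alpha>0$. The Chernoff bound gives the second part of (\ref{eqn_mom}), which completes the proof of Theorem~\ref{thm_large}.

\section{Conclusion}

For a unit battery, a uniformly dithered lattice on a warped time axis achieves capacity, and an explicit recursion gives the warping from the output distribution. What remains of (\ref{eqn_source}) is a maximization over that distribution, which has a unique solution. For arbitrary battery sizes, we determined the capacity up to $o(q)$ for rare arrivals, and the exact order of the loss for large batteries. An exact formula for $B\geq2$ at fixed $q$, and the leading constants in Theorem~\ref{thm_large}, remain open.

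\end{document}
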